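\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Examples}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\tilde{\mathfrak g}}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\tri}{\mathfrak{sl}_2}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Dynkin index of an arbitrary $\tri$-subalgebra\\ and exponents modulo $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panyushev gave a uniform formula for the Dynkin index of a principal $\tri$-subalgebra of a simple Lie algebra, and later for a subregular one. We prove that, in the simply laced case, every $\tri$-subalgebra of regular semisimple type and depth $2m-2$ has index $\sum\bar a(m-\bar a)$, where $\bar a$ runs over the exponents reduced modulo $m$. The index of an arbitrary $\tri$-subalgebra is a sum of such expressions, attached to Levi subalgebras by successive Jordan decompositions of cyclic elements. The other types follow by unfolding. These proofs use neither the classification of nilpotent orbits nor the strange formula. We also show that Panyushev's formula is the equality case of an inequality valid for all $\tri$-subalgebras.
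\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb C$. Let $\g$ be a simple Lie algebra with rank $n$, root system $\Delta$, Coxeter number $h$ and dual Coxeter number $h^*(\g)$. Normalise the invariant form $(\ ,\ )$ so that long roots have squared length $2$. Include a nonzero nilpotent element $e$ in an $\tri$-triple $(e,2x,f)$, so that
\[
[x,e]=e,\qquad [x,f]=-f,\qquad [e,f]=2x .
\]
The Dynkin index of this $\tri$-subalgebra is
\[
\ind(e)=2(x,x),
\]
and we put $\ind(0)=0$. Let $\g_j$, $j\in\frac12\mathbb Z$, be the eigenspaces of $\ad x$. Let $d$ be the largest eigenvalue, and put
\[
m=m(e)=d+1 .
\]
The integer $2d$ is called the depth, or height, of $e$. One has $m\le h$, with equality exactly when $e$ is principal.

Let $\tg\supset\g$ be the unfolding of $\g$, and $\tilde n$ its rank. Thus $\tg=\g$ if $\g$ is simply laced, and $\tg=D_{n+1},A_{2n-1},E_6,D_4$ for $\g=B_n,C_n,F_4,G_2$ respectively.

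\subsection*{Known results}
The index of a given orbit can be computed from its weighted Dynkin diagram. Dynkin \cite{D} tabulated the values for the exceptional algebras, and \cite[Theorem 2.1]{P15} gives them in terms of partitions for the classical ones. The problem is to find formulas that are uniform in the type. The main theorem of \cite{P09} is
\begin{equation}\label{eq:pan}
\ind(e)=\frac{\dim\g}{6}\,h^*(\g^\vee)\,r\qquad\text{for principal }e,
\end{equation}
where $\g^\vee$ is the Langlands dual and $r\in\{1,2,3\}$ is the ratio of the squared root lengths. In \cite[\S3]{P15} Panyushev also treated the subregular orbit, using data from the McKay correspondence. To my knowledge these two orbits, and the minimal orbit (of index $1$), are the ones for which closed uniform formulas have been stated.

There is also a character-theoretic description, due to Ciubotaru \cite{C}. If $e$ has solvable centraliser, then $(x,x)$ is, up to normalisation, the scalar by which a Casimir element of the pin cover of the Weyl group acts on certain spin representations attached to $e$.

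\subsection*{New results}
For a semisimple Lie algebra $\fk$ with exponents $a_1,\dots,a_\ell$ and an integer $m\ge2$, define
\[
\Phi(\fk,m)=\sum_{i=1}^{\ell}\bar a_i\,(m-\bar a_i),\qquad
\bar a_i\in\{0,\dots,m-1\},\quad \bar a_i\equiv a_i \pmod m .
\]
Following \cite{EKV}, a \emph{cyclic element} for $e$ is an element $e+F$ with $0\ne F\in\g_{-d}$. One says that $e$ is of \emph{regular semisimple type} if some cyclic element is regular semisimple. In that case $m$ is an integer, because for odd depth all cyclic elements are nilpotent \cite[Theorem 1.1]{EKV}.

\begin{mainthm}\label{A}
If $e\in\g$ is of regular semisimple type, then $\ind(e)=\Phi(\tg,m)$.
\end{mainthm}

So the index depends on the orbit only through the single number $m$. Principal elements are of regular semisimple type \cite{K59}, and the case $m=h$ gives \eqref{eq:pan}; see Section~\ref{s:principal}. By \cite{EKV}, the theorem also applies to infinite families of non-principal classical orbits, and to $23$ orbits in the exceptional algebras. The latter include $19$ of the $26$ distinguished orbits, among them all five subregular ones. For example, the exponents $1,7,11,13,17,19,23,29$ of $E_8$ give
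\[
\begin{array}{c|ccccccc}
e&E_8&E_8(a_1)&E_8(a_2)&E_8(a_4)&E_8(a_5)&E_8(a_6)&E_8(a_7)\\ \hline
m&30&24&20&15&12&10&6\\
\Phi(E_8,m)&1240&760&520&280&184&120&40
\end{array}
\]

The next theorem covers all nilpotent elements. Recall that a nilpotent element of a semisimple Lie algebra is \emph{distinguished} if its $\tri$-triple has zero centraliser. Every nonzero nilpotent element is distinguished in the derived algebra of some Levi subalgebra \cite[Ch.~8]{CM}. On a simply laced semisimple algebra we always use the form for which all roots have squared length $2$. We define $\ind$, $d$, $m$ and cyclic elements there as above.

\begin{mainthm}\label{B}
\textup{(1)} Let $\fk\neq0$ be a simply laced semisimple Lie algebra, let $e\in\fk$ be distinguished, and let $m=m(e)$. Let $\Lambda$ be any cyclic element for $e$, with Jordan decomposition $\Lambda=\Lambda_s+\Lambda_n$. Let $\fs$ be a Cartan subalgebra of the reductive algebra $\fz_\fk(\Lambda_s)\cap\fk_0$, and let $\fq$ be the derived algebra of the Levi subalgebra $\fz_\fk(\fs)$. Then $\Phi(\fq,m)>0$ and
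\[
\ind(e)=\Phi(\fq,m)+\ind(\Lambda_n).
\]

\textup{(2)} Let $e$ be any nonzero nilpotent element of any simple Lie algebra $\g$. Put $e_1=e\in\tg$. If $e_i\ne0$, apply \textup{(1)} to $e_i$ in the derived algebra of a Levi subalgebra of $\tg$ in which $e_i$ is distinguished. Denote the resulting $\fq,m,\Lambda_n$ by $\fq_i,m_i,e_{i+1}$. Then, for any choices made, $e_{k+1}=0$ for some $k$, and
\[
\ind(e)=\sum_{i=1}^k\Phi(\fq_i,m_i).
\]
\end{mainthm}

For $\mathfrak{sl}_N$ the choices can be made so that the $m_i$ are the sizes of the nontrivial Jordan blocks and $\fq_i=\mathfrak{sl}_{m_i}$. Thus \eqref{eq:pan} and the partition formula $\sum_i\binom{\lambda_i+1}{3}$ are instances of one formula.

The right side of \eqref{eq:pan} equals $\tilde n\,h(h+1)/6$. In this form it extends to all orbits as a sharp inequality.

\begin{mainthm}\label{C}
For every nonzero nilpotent $e\in\g$,
\[
\ind(e)\le\frac{\tilde n\,m(m+1)}{6},
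\]
with equality if and only if $e$ is principal.
\end{mainthm}

The proofs of Theorems \ref{A} and \ref{B} do not use the classification of nilpotent orbits. The proof of Theorem \ref{C} uses the list of distinguished orbits.

\subsection*{Sources of the ideas}
The link between cyclic elements, regular elements of the Weyl group and exponents is due to Kostant \cite{K59} and Springer \cite{S}; see also \cite{DF}. The number $\Phi/4m^2$ is the vacuum energy of a twisted Heisenberg module. The Kac--Peterson constructions of the basic representation \cite{KP} relate this energy to the length of a logarithm of a lift of the Weyl group element. That relation suggests Theorem \ref{A} and offers another route to it. The proof below is finite-dimensional and independent of \cite{KP}.

Splitting off from $e$ a summand of semisimple type, and iterating, is the idea of Elashvili--Kac--Vinberg \cite{EKV} and Jibladze--Kac \cite{JK}. The Jordan decomposition of cyclic elements is described in \cite{DJKV}. Those results rest on case-by-case verification, partly by computer. Section~\ref{s:B} gives a case-free proof of the splitting for distinguished elements.

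\section{Changing the ambient algebra}\label{s:unfold}

We use the following standard properties of unfolding (cf.\ \cite[\S3]{P09}, \cite[\S3]{P15}). The normalised form of $\tg$ restricts to that of $\g$, and the two Coxeter numbers agree. The centraliser in $\tg$ of a Cartan subalgebra $\ft$ of $\g$ is a Cartan subalgebra of $\tg$. The roots of $\tg$ restrict on $\ft$ to the roots of $\g$, each long root occurring once and each short root $r$ times.

Hence $\ind(e)$ and $m(e)$ do not change on passing from $\g$ to $\tg$, and a regular semisimple element of $\g$ is regular semisimple in $\tg$. So an element of regular semisimple type in $\g$ has that type in $\tg$. Also $e$ is principal in $\g$ if and only if it is principal in $\tg$, since both conditions mean $m=h$.

The derived algebra of a Levi subalgebra of a simply laced algebra is simply laced, and its normalised form is the restriction of the ambient form. So the index of a nilpotent element of such a subalgebra can be computed in either algebra.

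\section{Proof of Theorem \ref{A}}\label{s:A}

In this section $\fk$ is semisimple, $(e,2x,f)$ is an $\tri$-triple in $\fk$, and $m\ge2$ is an integer. We assume:
\begin{itemize}
\item[$(*)$] all eigenvalues of $\ad x$ lie in $[1-m,m-1]$, and $\Lambda=e+F$ is regular semisimple for some $F\in\fk_{1-m}$.
\end{itemize}
Put $\zeta=\exp(2\pi i/m)$ and $\sigma=\exp(2\pi i\,\ad x/m)$. Then $\sigma\Lambda=\zeta\Lambda$, so $\sigma$ preserves the Cartan subalgebra $\ft=\fz_\fk(\Lambda)$. For $0\le j<m$ let $\ft^{(j)}$ be the $\zeta^j$-eigenspace of $\sigma$ in $\ft$. By $(*)$,
\begin{equation}\label{eq:two}
\ft^{(0)}\subset\fk_0,\qquad \ft^{(j)}\subset\fk_j\oplus\fk_{j-m}\quad(0<j<m).
\end{equation}

\begin{lem}\label{l:eig}
We have $\ft=\bigoplus_j\ft^{(j)}$, and $\dim\ft^{(j)}$ is the number of exponents of $\fk$ congruent to $j$ modulo $m$. Moreover $x\perp\ft$.
\end{lem}

\begin{proof}
The first assertion is the argument of Kostant and Springer. Let $P_i$ be basic invariants of $\fk$, of degrees $a_i+1$. As $\Lambda$ is regular, the gradients $\nabla P_i(\Lambda)$ form a basis of $\ft$ \cite[Theorem 9]{K63}. As $\sigma$ is inner,
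\[
\sigma\nabla P_i(\Lambda)=\nabla P_i(\zeta\Lambda)=\zeta^{a_i}\nabla P_i(\Lambda).
\]

By \eqref{eq:two}, $x\perp\ft^{(j)}$ for $j\ne0$. Let $u\in\ft^{(0)}$. The two terms of $[u,e]+[u,F]=0$ have different degrees, so $[u,e]=0$. Hence $2(x,u)=([e,f],u)=(f,[u,e])=0$.
\end{proof}

\begin{lem}\label{l:pair}
If $0<j<m$, $u\in\ft^{(j)}$ and $v\in\ft^{(m-j)}$, then
\[
([x,u],[x,v])=-j(m-j)\,(u,v).
\]
\end{lem}

\begin{proof}
By \eqref{eq:two}, write $u=u_j+u_{j-m}$ and $v=v_{m-j}+v_{-j}$, where subscripts denote degrees. Put $A=(u_j,v_{-j})$ and $B=(u_{j-m},v_{m-j})$, so that $(u,v)=A+B$. Since $u$ and $v$ commute,
\[
0=(x,[u,v])=([x,u],v)=jA-(m-j)B .
\]
Therefore $([x,u],[x,v])=-j^2A-(m-j)^2B=-j(m-j)(B+A)$.
\end{proof}

\begin{prop}\label{p:key}
If $\fk$ is simply laced and $(*)$ holds, then $2(x,x)=\Phi(\fk,m)$.
\end{prop}

\begin{proof}
Choose a basis $\{u_i\}$ of $\ft$ with $u_i\in\ft^{(\bar a_i)}$, and let $\{u^i\}$ be the dual basis. The form is $\sigma$-invariant, so $u^i\in\ft^{(m-\bar a_i)}$ if $\bar a_i\neq0$.

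The operator $\sum_i\ad u_i\,\ad u^i$ acts on the root space of a root $\alpha$ of $(\fk,\ft)$ by the scalar $\sum_i\alpha(u_i)\alpha(u^i)=(\alpha,\alpha)=2$. By Lemma \ref{l:eig}, $x$ lies in $\ft^\perp$, which is the sum of these root spaces. Hence
\[
2(x,x)=\sum_i\bigl(x,[u_i,[u^i,x]]\bigr)=-\sum_i\bigl([x,u_i],[x,u^i]\bigr)=\sum_i\bar a_i(m-\bar a_i).
\]
The last step uses Lemma \ref{l:pair} when $\bar a_i\ne0$, and $[x,u_i]=0$ when $\bar a_i=0$.
\end{proof}

If $e\in\g$ is of regular semisimple type, then $(*)$ holds in $\tg$ by Section \ref{s:unfold}. Proposition \ref{p:key} therefore proves Theorem \ref{A}.

\section{The principal case and sums over roots}\label{s:principal}

\begin{cor}\label{c:pr}
For principal $e$ we have $\ind(e)=\tilde n\,h(h+1)/6$, and \eqref{eq:pan} holds.
\end{cor}

\begin{proof}
For the first formula we may assume that $\g$ is simply laced. Put $I=\ind(e)$. By Theorem \ref{A}, $I=\sum a_i(h-a_i)$. The Killing form is $2h(\ ,\ )$, and $\g$ is a sum of simple $\tri$-modules of dimensions $2a_i+1$ \cite{K59}. Hence
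\[
3hI=3\tr(\ad x)^2=\sum_i(2a_i^3+3a_i^2+a_i).
\]
The exponents are symmetric under $a\mapsto h-a$. Averaging the right side over this symmetry gives
\[
3hI=\tfrac12\,nh(h+1)(2h+1)-3(h+1)\sum_i a_i(h-a_i).
\]
The last sum is $I$, so $I=nh(h+1)/6$.

Now let $\g$ be arbitrary. Counting the roots of $\tg$ gives $\tilde nh=\frac12\sum_{\alpha\in\Delta}(\alpha^\vee,\alpha^\vee)$. On the span of the coroots, $(\ ,\ )$ is $r$ times the normalised form $(\ ,\ )'$ of $\g^\vee$. Taking the trace in the identity $\sum_\alpha\bigl((\alpha^\vee,v)'\bigr)^2=2h^*(\g^\vee)(v,v)'$ gives $\sum_\alpha(\alpha^\vee,\alpha^\vee)'=2nh^*(\g^\vee)$. Thus $\tilde nh=rnh^*(\g^\vee)$. Since $\dim\g=n(h+1)$, formula \eqref{eq:pan} follows.
\end{proof}

The formulas of \cite[\S3]{P09} for the sum of the squared heights of the roots, and for the sum of the heights in the simply laced case, extend as follows.

\begin{cor}
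Let $e\in\g$ be even (that is, $\ad x$ has integer eigenvalues) and of regular semisimple type, with $x$ dominant. Then
\begin{align*}
2\sum_{\alpha>0}\alpha(x)^2&=h^*(\g)\,\Phi(\tg,m),\\
2m\sum_{\alpha>0}\alpha(x)&=\frac{nh(m^2-1)}6+\Phi(\g,m)+h^*(\g)\,\Phi(\tg,m).
\end{align*}
\end{cor}

\begin{proof}
The first formula is Theorem \ref{A}, since the Killing form is $2h^*(\g)(\ ,\ )$. For the second, use Section \ref{s:A} with $\fk=\g$. Here $\sigma^m=1$. The operator $\ad\Lambda$ is invertible on $\ft^\perp$ and permutes the $m$ eigenspaces of $\sigma$ in $\ft^\perp$ cyclically. So each of them has dimension $nh/m$, and
\[
\dim\g_j+\dim\g_{m-j}=nh/m+\dim\ft^{(j)}\qquad(0<j<m).
\]
Multiply by $j(m-j)$ and sum over $j$. By Lemma \ref{l:eig},
\[
2\sum_{\alpha>0}\alpha(x)\bigl(m-\alpha(x)\bigr)=\frac{nh(m^2-1)}6+\Phi(\g,m).
\]
Now add the first formula.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{s:B}

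Let $e\in\fk$ be distinguished and let $\Lambda=e+F$, with $0\ne F\in\fk_{-d}$. The kernel of $\ad e$ on $\fk_0$ is the centraliser of the triple, so
\begin{equation}\label{eq:inj}
\ad e\ \text{is injective on }\fk_0 .
\end{equation}
Distinguished elements are even \cite[Theorem 8.2.3]{CM}. So $d\ge1$ is an integer, and $\sigma=\exp(2\pi i\,\ad x/m)$ satisfies $\sigma^m=1$. Its eigenspaces for $1$, $\zeta$, $\zeta^{-1}$ are respectively
\[
\fk_0,\qquad \fk_1\oplus\fk_{-d},\qquad \fk_{-1}\oplus\fk_d .
\]
We use two standard facts about an automorphism of finite order of a nonzero semisimple Lie algebra: its fixed subalgebra is reductive in that algebra, and it is nonzero \cite{BM}.

By uniqueness of the Jordan decomposition, $\Lambda_s$ and $\Lambda_n$ lie in $\fk_1\oplus\fk_{-d}$. So the Levi subalgebra $\fl=\fz_\fk(\Lambda_s)$ is $\sigma$-stable, and $\fl^\sigma=\fl\cap\fk_0$ is reductive in $\fk$.

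If $\Lambda_n\ne0$, there is an $\tri$-triple $(\Lambda_n,2x',f')$ in $[\fl,\fl]$ with
\[
x'\in\fk_0,\qquad f'\in\fk_{-1}\oplus\fk_d .
\]
This is the graded Jacobson--Morozov theorem. Indeed, start from any triple for $\Lambda_n$ in $[\fl,\fl]$ and replace its middle element by the $\sigma$-invariant component. Complete this to a triple by Morozov's lemma, and replace the third element by its $\zeta^{-1}$-component. If $\Lambda_n=0$, put $x'=f'=0$.

\subsection*{Step 1: $\Lambda_n$ lies in $\fk_1$}
Write $\Lambda_n=e'+F'$, with $e'\in\fk_1$ and $F'\in\fk_{-d}$. Separate the identities $[x',\Lambda]=\Lambda_n$ and $[\Lambda,\Lambda_n]=0$ by degrees. Since $2$, $1-d$ and $-2d$ are distinct, we get
\[
[x',e]=e',\qquad [x',F]=F',\qquad [e,e']=0,\qquad [e,F']=[e',F].
\]
The third relation gives $[e,[f,e']]=[2x,e']=2e'$, and the first gives $[e,2x']=-2e'$. By \eqref{eq:inj},
\begin{equation}\label{eq:fe}
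[f,e']=-2x' .
\end{equation}
Now apply $\ad f$ to the fourth relation. Since $[f,\fk_{-d}]=0$, the two sides become
\[
[f,[e,F']]=[-2x,F']=2dF',\qquad [f,[e',F]]=[-2x',F]=-2F' .
\]
Hence $F'=0$. Thus $\Lambda_n=e'$ and $\Lambda_s=e''+F$, where $e''=e-e'\in\fk_1$.

\subsection*{Step 2: the triple splits}
The component of $f'$ in $\fk_d$ is killed by $\ad e'$ and has weight $-1$ for $\ad x'$. By $\tri$-theory it is zero, so $f'\in\fk_{-1}$. The elements $e',x',f'$ are therefore homogeneous. They commute with $\Lambda_s=e''+F$, so they commute with $e''$ and $F$ separately.

Put $x''=x-x'$ and $f''=f-f'$. Then $[x'',e'']=e''$. Also $x''$ commutes with $e',x',f'$, because $\ad x$ and $\ad x'$ agree on these elements. By \eqref{eq:fe},
\[
[e',f'']=2x'-2x'=0,\qquad [e'',f'']=[e'',f]=2x-2x'=2x'' .
\]
So $[e,f'']=2x''$, and
\[
[e,[x',f'']]=-[e',f'']+[x',2x'']=0 .
\]
As $\ad e$ is injective on $\fk_{-1}$, we get $[x',f'']=0$, and hence $[x'',f'']=-f''$. Moreover $[x'',F]=-dF\ne0$, so $x''\ne0$. Thus $(e'',2x'',f'')$ is an $\tri$-triple; in particular $(x'',x'')>0$. Finally,
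\[
2(x',x'')=([e',f'],x'')=(e',[f',x''])=0 ,
\]
and therefore
\begin{equation}\label{eq:split}
\ind(e)=2(x'',x'')+2(x',x')=2(x'',x'')+\ind(\Lambda_n).
\end{equation}

\subsection*{Step 3: $2(x'',x'')=\Phi(\fq,m)$}
The Cartan subalgebras of $\fl^\sigma$ are conjugate, so $\Phi(\fq,m)$ does not depend on the choice of $\fs$. We may therefore assume that $\fs$ contains the semisimple element $x'$.

The subalgebra $\fs\subset\fk_0$ commutes with $\Lambda_s$, hence with $e''$ and $F$. It commutes with $x$ and $x'$, hence with $x''$, and then with $f''$ by $\tri$-theory. So $e'',x'',f'',F$ lie in $\fz_\fk(\fs)$. Each of them is a multiple of a commutator of two of them, so they lie in $\fq$. Since $x'\in\fs$, we have $\ad x''=\ad x$ on $\fq$. Thus the eigenvalues of $\ad x''$ on $\fq$ lie in $[1-m,m-1]$, and $F$ has eigenvalue $1-m$.

It remains to show that the semisimple element $\Lambda_s=e''+F$ is regular in $\fq$. Its centraliser in $\fz_\fk(\fs)$ is the reductive, $\sigma$-stable algebra $\mathfrak c=\fz_\fl(\fs)$. We have $\mathfrak c^\sigma=\fz_{\fl^\sigma}(\fs)=\fs$, which is central in $\mathfrak c$. So $\sigma$ has no nonzero fixed vector in the semisimple algebra $[\mathfrak c,\mathfrak c]$. This forces $[\mathfrak c,\mathfrak c]=0$, and $\Lambda_s$ is regular in $\fq$.

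Condition $(*)$ thus holds for $(e'',2x'',f'')$ in the simply laced algebra $\fq$. Proposition \ref{p:key} gives $\Phi(\fq,m)=2(x'',x'')>0$. Together with \eqref{eq:split}, this proves part (1).

\subsection*{Step 4: iteration}
By part (1) and Section \ref{s:unfold}, $\ind(e_i)=\Phi(\fq_i,m_i)+\ind(e_{i+1})$, with all indices computed in $\tg$. Each $\Phi(\fq_i,m_i)$ is a positive integer and indices are nonnegative. So the process stops, and summing over $i$ gives part (2). \qed

\begin{ex}
(a) Let $e\in\mathfrak{sl}_N$ have Jordan blocks of sizes $\lambda_1\ge\lambda_2\ge\cdots$. It is distinguished in $\bigoplus\mathfrak{sl}_{\lambda_i}$. Take for $F$ a lowest root vector of the first summand. Then $\fq=\mathfrak{sl}_{\lambda_1}$, $m=\lambda_1$, and $\Lambda_n$ is the sum of the other blocks. Since $\Phi(\mathfrak{sl}_m,m)=\binom{m+1}3$, we get $\ind(e)=\sum_i\binom{\lambda_i+1}3$.

(b) The distinguished orbit $E_8(a_3)$ has $m=18$ and is not of regular semisimple type. It contains a principal element of the subalgebra $E_7+A_1$. Take for $F$ a lowest root vector of $E_7$. Then $\fq=E_7$, and $\Lambda_n$ is a root vector of $A_1$. The index is $\Phi(E_7,18)+\Phi(A_1,2)=399+1=400$.

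(c) The orbits $F_4$, $F_4(a_1)$, $F_4(a_2)$, $F_4(a_3)$ are of regular semisimple type, with $m=12,8,6,4$. The exponents $1,4,5,7,8,11$ of $\tg=E_6$ give the indices $156,60,36,12$.
\end{ex}

\section{Proof of Theorem \ref{C}}

By Section \ref{s:unfold} we may assume that $\g$ is simply laced.

It suffices to treat distinguished elements. Indeed, let $e$ be distinguished in the derived algebra $\fk$ of a Levi subalgebra. Its components in the simple factors of $\fk$ are distinguished. Let $n_i$ be the ranks of these factors, and let $\mu_i\le m$ be the values of $m$ for the components. The distinguished case gives
\[
\ind(e)\le\sum_i\frac{n_i\mu_i(\mu_i+1)}6\le\frac{nm(m+1)}6 .
\]
The second inequality is strict unless $\sum n_i=n$, that is, unless $\fk=\g$.

For principal $e$, equality holds by Corollary \ref{c:pr}. It remains to prove strict inequality for the non-principal distinguished orbits, which are listed in \cite[Ch.~8]{CM}. There are none in type $A$.

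\subsection*{Type $D_n$}
The distinguished orbits correspond to partitions $\lambda_1>\dots>\lambda_k$ of $2n$ into distinct odd parts; here $k\ge2$. The two largest eigenvalues of $x$ in the vector representation are $(\lambda_1-1)/2$ and $(\lambda_1-3)/2$, and the first is simple. So $d=\lambda_1-2$ and $m=\lambda_1-1$. By \cite[Theorem 2.1]{P15}, $\ind(e)=\frac1{12}\sum\lambda_i(\lambda_i^2-1)$.

Put $K=m(m+1)$ and $\psi(\lambda)=\lambda(K+1-\lambda^2)$. Then
\[
12\Bigl(\frac{nK}6-\ind(e)\Bigr)=\sum_{i=1}^k\psi(\lambda_i).
\]
We have $\psi(\lambda_1)=\psi(m+1)=-K$. For $1\le\lambda\le m-1$,
\[
\psi(\lambda)-K=(\lambda-1)\bigl(K-\lambda(\lambda+1)\bigr)\ge0,
\]
with equality only for $\lambda=1$. Hence $\sum\psi(\lambda_i)\ge(k-2)K\ge0$. The sum vanishes only if $k=2$ and $\lambda_2=1$, which is the principal orbit.

\subsection*{Type $E$}
The non-principal distinguished orbits are listed below. The number $m$ is read from the weighted Dynkin diagram \cite[\S8.4]{CM}, and the index is from \cite{D}. The last column is the bound $nm(m+1)/6$.
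\[
\begin{array}{c|ccc}
e&m&\ind&\text{bound}\\ \hline
E_6(a_1)&9&84&90\\
E_6(a_3)&6&36&42\\
E_7(a_1)&14&231&245\\
E_7(a_2)&12&159&182\\
E_7(a_3)&10&111&385/3\\
E_7(a_4)&8&63&84\\
E_7(a_5)&6&39&49
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
e&m&\ind&\text{bound}\\ \hline
E_8(a_1)&24&760&800\\
E_8(a_2)&20&520&560\\
E_8(a_3)&18&400&456\\
E_8(a_4)&15&280&320\\
E_8(b_4)&14&232&280\\
E_8(a_5)&12&184&208\\
E_8(b_5)&12&160&208\\
E_8(a_6)&10&120&440/3\\
E_8(b_6)&9&88&120\\
E_8(a_7)&6&40&56
\end{array}
\]
The inequality is strict in every row. \qed

\end{document}
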